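\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}

\title[On Ising approximation of $\varphi^{2k}$ measures]
{On Ising approximation of the $\varphi^{2k}$ measures of high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simon and Griffiths showed in 1973 that the density $\exp(-x^4)$ is a limit
law of magnetizations of ferromagnetic Ising models. We prove that the same
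holds for $\exp(-x^{2k})$ for every sufficiently large integer $k$, and that
nearest-neighbour chains suffice. It follows that, for large $p$, the density
$\exp(-|x|^p)$ is in the Griffiths--Simon class if and only if $p$ is an even
integer. The proof solves an inverse spectral problem with a sign constraint.
Finitely many degrees, among them $2k=6$, are left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Griffiths--Simon class}
A finite Ising ferromagnet is a probability measure on $\{-1,1\}^n$
proportional to $\exp(\sum_{i<j}K_{ij}\sigma_i\sigma_j)$, with all
$K_{ij}\ge0$. We call it a \emph{chain} if $K_{ij}=0$ for $j>i+1$. A law on
$\R$ is of \emph{Ising type} if it is the law of $\sum_i\lambda_i\sigma_i$
under a ferromagnet, with all $\lambda_i\geq0$. The \emph{Griffiths--Simon
class} consists of the weak limits of such laws. Some authors also require
$\int e^{|x|^\alpha}d\nu<\infty$ for some $\alpha>2$; all measures in our
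results satisfy this. The class originates in \cite{Gr,SG}. It allows one to
transfer correlation inequalities and random current arguments to continuous
spins, and it is the setting of the triviality results in \cite{A,ADC,Pa}.

Simon and Griffiths \cite{SG} obtained the quartic measures from the
Curie--Weiss model near its critical point. They also gave sextic measures
outside the class. The obstruction is the Lee--Yang theorem: the moment
generating function of a law of Ising type has only imaginary zeros, and this
property passes to weak limits \cite{NW1}. Consider
\[
\nu_p(dx)=Z_p^{-1}\exp(-|x|^p)\,dx,\qquad p>2 .
\]
P\'olya \cite{Po} proved that the moment generating function of $\nu_p$ has
only imaginary zeros if and only if $p$ is an even integer. See
\cite{dB,NW2} for extensions. So the Lee--Yang obstruction is absent for the
measures $\nu_{2k}$, and one asks whether they belong to the class.

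We know of no published answer for any $k\ge3$. Ellis and Newman \cite{EN}
obtain every $\nu_{2k}$ as a mean-field limit. For $k\ge3$, however, their
single-site law must be non-Gaussian with vanishing fourth cumulant, which the
Lee--Yang property forbids \cite{N}. A different construction is therefore
needed.

\subsection{Statement of the results}

\begin{theorem}\label{main}
There is $k_0$ with the following property. For each integer $k\ge k_0$ there
are finite ferromagnetic chains and numbers $h_i>0$ such that the scaled
magnetizations $X_i=h_i\sum_j\sigma_j$ satisfy
\[
\lim_{i\to\infty}\E e^{zX_i}=\int e^{zx}\,\nu_{2k}(dx),\qquad z\in\R .
\]
In particular $\nu_{2k}$ belongs to the Griffiths--Simon class.
\end{theorem}

Together with P\'olya's theorem this decides the question for all large
exponents.

\begin{cor}\label{iff}
For real $p\ge2k_0$, the measure $\nu_p$ belongs to the Griffiths--Simon class
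if and only if $p$ is an even integer.
\end{cor}

Next let $\Lambda$ be a finite set, and let $\lambda>0$, $a\ge0$ and
$J_{xy}\ge0$. The $\varphi^{2k}$ model is the probability measure on
$\R^\Lambda$ with density proportional to
\begin{equation}\label{model}
\exp\Big(\sum_{\{x,y\}}J_{xy}\varphi_x\varphi_y
-\sum_x(\lambda\varphi_x^{2k}-a\varphi_x^2)\Big).
\end{equation}
Let $u_{2m}(x_1,\dots,x_{2m})$ be the joint cumulant (Ursell function) of
$\varphi_{x_1},\dots,\varphi_{x_{2m}}$.

\begin{cor}\label{lattice}
Let $k\ge k_0$. The model \eqref{model} is a limit, in law and with all
moments, of block spins in finite Ising ferromagnets. For every $m\ge1$, the
function $(-1)^{m-1}u_{2m}$ is nonnegative and nondecreasing in each $J_{xy}$.
\end{cor}

The case $\Lambda=\{x\}$ shows that the single-site measures of \eqref{model}
lie in the Griffiths--Simon class. The results stated for that class in
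\cite{ADC,Pa} thus become available for them.

\begin{remark}
Theorem \ref{main} falls short of a complete answer. We have not computed
$k_0$, and we prove nothing for $3\le k<k_0$. In particular the case of
$\exp(-x^6)$ remains open.
\end{remark}

The proof combines classical tools. Continuum chains are the telegraph
processes of Kac \cite{Kac}. The spectral interpretation of the Lee--Yang
zeros of a chain appears in \cite{BG,DMY}. Our reference operators are Crum
transforms \cite{Cr}, and we correct them by the Marchenko, or double
commutation, method \cite{De,GT}. The difficulty is to prescribe the spectrum
exactly while keeping all couplings ferromagnetic.

Section 2 gives a general criterion for a perturbed Schr\"odinger operator to
define a chain. Section 3 constructs reference operators adapted to
$\nu_{2k}$, and Section 4 proves the results above. A saddle point estimate is
deferred to the Appendix.

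\section{Chains and the commutation method}

Let $\cC$ be the set of functions $\R\to\R$ that are pointwise limits of
functions $z\mapsto\E\exp(zh\sum_j\sigma_j)$, taken over finite chains and
$h>0$. Its elements are even, log-convex and equal to $1$ at $0$. Pointwise
convergence of finite convex functions is locally uniform. Hence $\cC$ is
closed under finite pointwise limits.

\begin{lemma}\label{norm}
Let $F$ be even, continuous and positive on $\R$. If $F_i\in\cC$ and
$c_iF_i(z)\to F(z)$ for all $z>0$, with constants $c_i$, then $F/F(0)\in\cC$.
\end{lemma}

\begin{proof}
Log-convexity gives $1\le F_i(z)\le F_i(2z)/F_i(z)$. So all limit points of
$(c_i)$ lie between $F(z)^2/F(2z)$ and $F(z)$. Letting $z\downarrow0$ shows
$c_i\to F(0)$.
\end{proof}

\begin{lemma}\label{chain}
Let $\tilde q$ be real and continuous on $[0,\ell)$. Let $y(x,z)$ solve
$y''=(\tilde q+z^2)y$ with $y(0,z)=0$ and $y'(0,z)=1$. If $y'(x,0)>0$ on
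$(0,\ell)$, then $y(x,\cdot)/y(x,0)\in\cC$ for every $x\in(0,\ell)$.
\end{lemma}

\begin{proof}
Put $\rho=y'(\cdot,0)/y(\cdot,0)>0$. Fix $0<a<x$ and divide $[a,x]$ into steps
of length $h$. Let $(\sigma_j)$ be the symmetric Markov chain that flips at
step $j$ with probability $h\rho(a+jh)$. For small $h$ this is a ferromagnetic
chain. Write $S_j=h\sum_{i\le j}\sigma_i$. Up to errors $O(h^2)$ per step, the
pair $(\E e^{zS_j},\E\sigma_je^{zS_j})$ follows the Euler scheme for
\[
u'=zv,\qquad v'=zu-2\rho v,\qquad u(a)=1,\quad v(a)=0 .
\]
Hence $z\mapsto u(x)$ lies in $\cC$.

Since $u''+2\rho u'=z^2u$, the function $u\,y(\cdot,0)$ solves the equation
for $y(\cdot,z)$. Its data at $a$ are $y(a,0)$ and $y'(a,0)$. It therefore
tends to $y(\cdot,z)$ as $a\downarrow0$.
\end{proof}

For the rest of this section, $q\ge0$ is continuous on $[0,\ell)$ and
$q(x)=O((\ell-x)^{-2})$. We assume that $f''=(q+z^2)f$ has a solution $f(x,z)$
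that is even and entire in $z$ and real for real $z$. We also assume that,
locally uniformly in $z$,
\begin{equation}\label{end}
f(x,z)\sim c\,(\ell-x)^{n+1},\qquad f'(x,z)=O((\ell-x)^n)\qquad(x\uparrow\ell),
\end{equation}
where $n\ge1$ and $c\ne0$ do not depend on $z$. Put
\[
D(z)=f(0,z),\qquad m(z)=-\frac{f'(0,z)}{D(z)},\qquad
e_z(x)=\frac{f(x,z)}{D(z)} .
\]

\begin{lemma}\label{energy}
If $\re z>0$, then $D(z)\ne0$ and
$|e_z(x)|^2\le |m(z)|\,(\re z)^{-1}e^{-2x\re z}$.
\end{lemma}

\begin{proof}
Let $\theta=\arg z$ and
$\mathcal E(x)=\int_x^\ell(|f'|^2+(q+|z|^2)|f|^2)$. Integration by parts gives
$-f'\bar f(x)=\int_x^\ell(|f'|^2+(q+z^2)|f|^2)$. Multiplying by $e^{-i\theta}$
and taking real parts, we find
\[
\mathcal E\cos\theta\le|ff'|\le-\mathcal E'/(2|z|).
\]
Thus $D(z)\neq0$ and
$\mathcal E(x)\le|m||D|^2e^{-2x\re z}/\cos\theta$. Finally
$|z||f(x)|^2\le2|z|\int_x^\ell|ff'|\le\mathcal E(x)$.
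\end{proof}

Green's identity gives
\begin{equation}\label{kernel}
\mathsf k(z,\xi):=\int_0^\ell e_ze_\xi\,dx=\frac{m(z)-m(\xi)}{z^2-\xi^2}.
\end{equation}
Let $\cL$ be the union of the two rays $\arg\xi=\pm3\pi/8$, and put
$\tau(\xi)=(1+1/|\xi|)^{1/2}$.

\begin{theorem}\label{dress}
There is an absolute constant $\varepsilon_0>0$ with the following property.
Let $\mu$ be a complex measure with compact support
$A\subset\cL\setminus\{0\}$, such that $\mu(\overline B)=\overline{\mu(B)}$
for all Borel sets $B$. Suppose that
\begin{equation}\label{small}
|m(\xi)|\le10(1+|\xi|)\ \text{ on }A,\qquad
|d\mu|\le\varepsilon_0\,\tau(\xi)^{-2}|d\xi| .
\end{equation}
Then:
\begin{enumerate}
\item The operator $Th(z)=\int\mathsf k(z,\xi)h(\xi)\,d\mu(\xi)$ has norm at
most $1/2$ on $C(A)$, for the norm $\|h\|=\sup_A|h(\xi)||\xi|^{1/4}/\tau(\xi)$.
\item Let $g$ solve $g=1-Tg$ on $A$, and extend $g$ to $\re z>0$ by this
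formula. On $(0,\infty)$, the function $Dg$ is a constant multiple of an
element of $\cC$.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof $C$ and $c_1$ denote positive absolute constants.

\emph{Step 1: an integral equation.} For $s\in[0,\ell)$ put
\[
T_sh(z)=\int\Big(\int_s^\ell e_ze_\xi\,dx\Big)h(\xi)\,d\mu(\xi),\qquad
\|h\|_s=\sup_{z\in A}\frac{|h(z)||z|^{1/4}e^{s\re z}}{\tau(z)} .
\]
By Lemma \ref{energy}, $|e_z(x)|\le C\tau(z)e^{-x\re z}$ for $z\in A$. Hence
\begin{equation}\label{kbound}
\Big|\int_s^\ell e_ze_\xi\,dx\Big|\le
C\,\frac{\tau(z)\tau(\xi)}{|z|+|\xi|}\,e^{-s\re(z+\xi)} .
\end{equation}
Now $\int_0^\infty t^{-1/4}(t+|z|)^{-1}dt=C|z|^{-1/4}$. So $T_s$ has norm at
most $C\varepsilon_0\le1/2$ for $\|\cdot\|_s$. The case $s=0$ is (1).

Let $\psi(s,\cdot)$ solve $(1+T_s)\psi=e$, where $e$ stands for
$z\mapsto e_z(s)$, and put
\[
p(s)=\int\psi(s,\xi)e_\xi(s)\,d\mu(\xi).
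\]
Both $\psi$ and $p$ are $C^2$ in $s\in[0,\ell)$. The symmetry of $\mu$ makes
$p$ real. The inequality $e^{-c_1st}\le C(st)^{-1/4}$ gives
$\|T_se\|_s\le C\varepsilon_0s^{-1/4}$, and hence
$\|\psi-e\|_s\le Cs^{-1/4}$. For small $\varepsilon_0$ it follows that
\begin{equation}\label{pbound}
2|p(s)|\le C\varepsilon_0\int_0^\infty e^{-c_1st}\big(1+(st)^{-1/4}\big)\,dt
\le\frac1{5s}.
\end{equation}

\emph{Step 2: a new potential.} Differentiating $(1+T_s)\psi=e$ in $s$ gives
\[
(1+T_s)\psi'=e'+pe,\qquad
(1+T_s)\psi''=e''+pe'+p'e+e\int\psi'e\,d\mu .
\]
Since $(z^2-\xi^2)\int_s^\ell e_ze_\xi=(e_ze_\xi'-e_z'e_\xi)(s)$, we also have
\[
(1+T_s)(z^2\psi)=z^2e+pe'-e\int\psi e'\,d\mu .
\]
Subtraction yields $(1+T_s)(\psi''-z^2\psi)=(q+2p')e$. Therefore
$\psi''=(\tilde q+z^2)\psi$ with $\tilde q=q+2p'$.

Any $z$ with $\re z>0$ may be adjoined to $A$ as a point of mass zero, and
$1+T_s$ stays invertible. Consequently
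\[
\tilde f(s,z)=f(s,z)-\int\psi(s,\xi)\int_s^\ell e_\xi(x)f(x,z)\,dx\,d\mu(\xi)
\]
solves $\tilde f''=(\tilde q+z^2)\tilde f$ for $\re z>0$, and by analyticity
for all $z$. Moreover $\tilde f(0,z)=D(z)g(z)$. Since $\psi$ stays bounded as
$s\uparrow\ell$, we have $\tilde f(s,z)\sim c(\ell-s)^{n+1}$.

\emph{Step 3: the sign of the couplings.} Let $y$ be as in Lemma \ref{chain},
and put $w=y'(\cdot,0)/y(\cdot,0)-2p$. Then
\[
w'=q-(w+2p)^2,
\]
and $w(s)>1/(2s)$ for small $s$. At a first point where $w=1/(2s)$ we would
have $w'\le-1/(2s^2)$. But $q\ge0$ and \eqref{pbound} give $w'\ge-0.49/s^2$
there. So there is no such point, and $y'/y\ge0.3/s$ on $(0,\ell)$ at $z=0$.
Thus Lemma \ref{chain} applies.

Near $\ell$ we have $(y/\tilde f)'=\tilde f(0,z)/\tilde f^2$. Therefore
\[
\lim_{s\uparrow\ell}(\ell-s)^ny(s,z)=\frac{\tilde f(0,z)}{(2n+1)c}.
\]
If $\tilde f(0,0)$ vanished, $y(\cdot,0)$ would be a multiple of
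$\tilde f(\cdot,0)$ and would tend to $0$ at $\ell$. This is impossible,
because $y(\cdot,0)$ increases. Hence
$\tilde f(0,z)/\tilde f(0,0)=\lim_{s\uparrow\ell}y(s,z)/y(s,0)$ lies in $\cC$.
\end{proof}

\section{Auxiliary results}

We start with a family of nonnegative potentials. Let
$0<\kappa_1<\dots<\kappa_n$ and $\ell>0$. Write $r=\ell-x$ and
$s_j(r)=\sinh\kappa_jr$, and let $W=\Wr(s_1,\dots,s_n)$ be the Wronskian in $r$.

\begin{lemma}\label{concave}
The function $W$ is positive and log-concave on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $d_n(t)=\det[s_j(t_i)]$ for $0=t_0<t_1<\dots<t_n$, and let $d_0=1$. Put
$\kappa=\kappa_n$ and $S_j=e^{-\kappa r}(s_j'+\kappa s_j)$. Then
\[
(e^{\kappa r}s_j)'=e^{2\kappa r}S_j,\qquad S_n=\kappa,\qquad
S_j'=(\kappa_j^2-\kappa^2)e^{-\kappa r}s_j .
\]
Subtracting consecutive rows twice gives the Gelfand--Tsetlin type recursion
\[
d_n(t)=\kappa\prod_{j<n}(\kappa^2-\kappa_j^2)
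\iint e^{\kappa(2\sum u_i-\sum t_i-\sum v_i)}\,d_{n-1}(v)\,dv\,du .
\]
The integral runs over $t_{i-1}<u_i<t_i$ for $i\le n$ and $u_i<v_i<u_{i+1}$
for $i<n$. Marginals of log-concave functions are log-concave \cite{Pr}. By
induction, $d_n$ is positive and log-concave.

Up to a positive constant, $W(r)$ is the limit of
$\epsilon^{-n(n-1)/2}d_n(r+\epsilon,\dots,r+n\epsilon)$ as
$\epsilon\downarrow0$. So $W$ is nonnegative and log-concave. It is analytic
and not identically zero, hence positive.
\end{proof}

Thus $q=-2(\log W)''\ge0$. By Crum's theorem \cite{Cr}, if $y''=z^2y$, then
$\Wr(s_1,\dots,s_n,y)/W$ solves the equation with potential $q+z^2$. Put
\[
f_n(x,z)=\frac{2\prod_j\kappa_j}{z\prod_j(z^2-\kappa_j^2)}\,
\frac{\Wr(s_1,\dots,s_n,\sinh zr)}{W(r)} .
\]
This function is even and entire in $z$. As $r\to0$, the Wronskian $W$ is
asymptotic to
$\prod_j\kappa_j\prod_{i<j}(\kappa_j^2-\kappa_i^2)\,r^{n(n+1)/2}$ times a
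constant depending only on $n$. The same formula with $n+1$ functions shows
that \eqref{end} holds. So all assumptions of Section 2 are met. We write
$D_n$, $m_n$ and $\mathsf k_n$ for the corresponding functions.

The function $P(z)=e^{-zr}\Wr(s_1,\dots,s_n,e^{zr})/W$ is a monic polynomial
of degree $n$ in $z$. Define
\[
J_n(x,z)=\frac{P(-z)}{\prod_j(-z-\kappa_j)}=1+\sum_j\frac{a_j(x)}{z+\kappa_j},
\qquad b_n(z)=e^{-\ell z}\prod_j\Big(1+\frac z{\kappa_j}\Big).
\]
Then $e^{\pm zx}J_n(x,\pm z)$ solve the equation with potential $q+z^2$, and
\begin{equation}\label{split}
zf_n(x,z)=\frac{e^{-zx}J_n(x,-z)}{b_n(z)}-\frac{e^{zx}J_n(x,z)}{b_n(-z)} .
\end{equation}
The identities $e^{\kappa_jr}P(\kappa_j)=e^{-\kappa_jr}P(-\kappa_j)$ become
\begin{equation}\label{system}
a_j=c_je^{2\kappa_jx}\Big(1+\sum_i\frac{a_i}{\kappa_i+\kappa_j}\Big),\qquad
c_j=2\kappa_je^{-2\kappa_j\ell}\prod_{i\ne j}
\frac{\kappa_i+\kappa_j}{\kappa_i-\kappa_j}.
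\end{equation}

We now choose the parameters. From here on $N=2k$ is large and $o(1)$ refers
to $N\to\infty$. The constants $C,c>0$ and those in $O(\cdot)$ do not depend on
$N$ or $n$, unless they carry the subscript $N$. Put
\[
\delta=\frac1{N-1},\qquad\gamma=1+\delta,\qquad
\beta=\frac{\sin\pi\delta}{\pi\delta},\qquad\zeta=\frac zN,
\]
\[
u_j=\Big(\frac{j+\delta/2}{\beta}\Big)^{1/\gamma},\qquad\kappa_j=Nu_j,\qquad
\chi(u)=\beta u^\gamma-\#\{j\ge1:u_j\le u\}.
\]
For $u\le1$ we have $\chi(u)=\beta u^\gamma$. For $u\ge1$ we have
$\chi(u)=\delta/2+\{\beta u^\gamma-\delta/2\}$, where $\{\cdot\}$ is the
fractional part. Define
\[
L=\frac1N\int_0^\infty\frac{\chi(u)}{u^2}\,du,\qquad
\ell=L+\sum_{j\le n}\frac1{\kappa_j}.
\]
As $n\to\infty$, the functions $b_n$ converge locally uniformly to
\[
b(z)=e^{-Lz}\prod_{j\ge1}(1+z/\kappa_j)e^{-z/\kappa_j},
\]
an entire function of order $\gamma$.

\begin{lemma}\label{blemma}
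We have $NL=N+O(1)$. Locally uniformly in $\zeta$,
\begin{equation}\label{bsmall}
e^zb(z)=1/\Gamma(1+\zeta)+o(1).
\end{equation}
There are real numbers $B_N\to\sqrt{2\pi}$ such that, for $|\zeta|\ge1$ and
$|\arg\zeta|\le3\pi/4$,
\begin{equation}\label{blarge}
1/b(z)=B_N\,\zeta^{\gamma/2}\exp\big((N-1)\zeta^\gamma+O(1/|\zeta|)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma_E$ be Euler's constant. By dominated convergence,
\[
NL=\beta/\delta+\int_1^\infty\{u\}u^{-2}du+o(1)=N-\gamma_E+o(1).
\]
Also $u_j\to j$ and $u_j\ge j^{2/3}$. So \eqref{bsmall} follows from the
Weierstrass product for $\Gamma$.

Next we use the two identities
\[
\frac\zeta{u_j}-\log\Big(1+\frac\zeta{u_j}\Big)
=\int_{u_j}^\infty\frac{\zeta^2\,du}{u^2(u+\zeta)},\qquad
\int_0^\infty\frac{\beta u^\gamma\zeta^2\,du}{u^2(u+\zeta)}=(N-1)\zeta^\gamma.
\]
With the definition of $L$ they give
\[
-\log b(z)=(N-1)\zeta^\gamma+
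\int_0^\infty\chi(u)\Big(\frac1u-\frac1{u+\zeta}\Big)du .
\]
The primitive of $\chi-\gamma/2$ on $[1,\infty)$ is bounded uniformly in $N$.
To see this, substitute $t=\beta u^\gamma$ and note that $du/dt$ is bounded and
decreasing. Integration by parts now shows that the last integral equals
$\frac\gamma2\log\zeta+\log B_N+O(1/|\zeta|)$, where
\[
\log B_N=\frac\beta\gamma+\int_1^\infty\frac{\chi(u)-\gamma/2}u\,du
\longrightarrow1+\int_1^\infty\frac{\{u\}-1/2}u\,du=\log\sqrt{2\pi}.
\qedhere
\]
\end{proof}

Let
\[
S=\{z:|\arg z-\pi/2|\le\pi/8\},\qquad\Omega=S\cup\{|z|\le1\}.
\]

\begin{lemma}\label{limit}
Let $N$ be large and let $n\to\infty$. Then $J_n(0,z)$ and
$zJ_n(0,z)+\partial_xJ_n(0,z)$ converge to meromorphic functions $J(z)$ and
$K(z)$. These are real on $\R$ and satisfy
\begin{gather}
\sup_{\pm z\in\Omega}(1+|z|)\big(|J(z)-1|+|K(z)-zJ(z)|\big)=o(1),\label{JK}\\
J(-z)K(z)-K(-z)J(z)=2z.\label{wron}
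\end{gather}
The functions $D_n$ converge locally uniformly to an entire function $D$ of
order at most $\gamma$, with no zeros in $\re z>0$. In that half-plane
$m_n\to m$ locally uniformly, and
\begin{equation}\label{Dm}
zD(z)=\frac{J(-z)}{b(z)}-\frac{J(z)}{b(-z)},\qquad
z\,m(z)D(z)=\frac{K(z)}{b(-z)}-\frac{K(-z)}{b(z)} .
\end{equation}
Finally, $|m(z)|\le9(1+|z|)$ on $\cL$.
\end{lemma}

\begin{proof}
We first bound $c_j$ for $j\le n$. Comparison with an integral, together with
$1-1/\gamma=1/N$, gives
\[
NL+\sum_{i\le j}\frac1{u_i}\ge\beta^{1/\gamma}N(j+\delta/2)^{1/N}-C .
\]
Hence $\kappa_j(L+\sum_{i\le j}1/\kappa_i)\ge(N-C)j$. For $i\le2j$ with
$i\ne j$ we have $|\kappa_i+\kappa_j|/|\kappa_i-\kappa_j|\le Cj/|i-j|$. The
product of these factors is at most $e^{Cj}$. For the remaining indices,
\[
\sum_{i>2j}\Big(\log\frac{\kappa_i+\kappa_j}{\kappa_i-\kappa_j}
-\frac{2\kappa_j}{\kappa_i}\Big)
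\le C\sum_{i>2j}\Big(\frac{\kappa_j}{\kappa_i}\Big)^3\le Cj,
\]
and each summand is positive. Altogether
$|c_j|\le2\kappa_je^{-(2N-C)j}\le e^{-Nj}$. Also, each $c_j$ converges as
$n\to\infty$.

For $x\le0$, the system \eqref{system} and its derivative in $x$ are therefore
contractions in $\ell^1$. They give $\sum_j(|a_j(x)|+|a_j'(x)|)=o(1)$,
uniformly in $n$ and $x\le0$. They also show that $(a_j(0))$ and $(a_j'(0))$
converge in $\ell^1$ as $n\to\infty$. This proves the convergence to $J$ and
$K$. It also proves \eqref{JK}, since $|z+\kappa_j|\ge c(1+|z|)$ for
$\pm z\in\Omega$. For finite $n$, \eqref{wron} is the Wronskian of
$e^{\mp zx}J_n(x,\mp z)$, evaluated by letting $x\to-\infty$. It passes to the
limit.

By \eqref{split}, the entire functions $D_n$ and $m_nD_n$ converge uniformly on
circles that avoid $0$ and $\pm\kappa_j$. Hence they converge locally
uniformly, and \eqref{Dm} holds. Lemma \ref{energy} and Hurwitz's theorem show
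that $D\ne0$ in $\re z>0$. The function $Jb$ is entire of order at most
$\gamma$. So $D$ is an entire quotient of functions of order at most $\gamma$,
and has order at most $\gamma$ itself.

It remains to bound $m$. By \eqref{bsmall}, \eqref{JK} and the maximum
principle, $m(z)=z\coth z+o(1)$ for $|z|\le1$. For $z\in\cL$ with $|z|\ge1$,
Lemma \ref{blemma} gives $|b(z)/b(-z)|\le1/2$. Indeed, for $|\zeta|\le1$ this
modulus is at most $e^{-2\re z}(1+C|\zeta|)(1+o(1))$, and
$\re z\ge0.38|z|$. For $|\zeta|\ge1$ it is at most $Ce^{-cN}$. Now \eqref{JK}
and \eqref{Dm} give $|m(z)|\le9|z|$.
\end{proof}

We next write the target function in the same form as $D$. Put
\[
M(z)=\int_\R e^{-x^N+zx}\,dx,\qquad
\Phi(z)=\int_0^\infty\exp(-y+zy^{1/N})\,dy .
\]
Integration by parts gives $zM(z)=\Phi(z)-\Phi(-z)$. Choose an $N$-th root of
unity $\omega_1$ with $|\arg\omega_1-\pi/2|\le\pi/N$. Then
$\omega_2=-\bar\omega_1$ is another such root. Define
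\[
\Psi(z)=\frac12\sum_{i=1}^2\big(\Phi(\omega_iz)-b(-\omega_iz)\big),\qquad
U_\pm(z)=b(\pm z)\big(\Phi(\pm z)-\Psi(z)\big).
\]
The functions $U_\pm$ are entire, and
\begin{equation}\label{Msplit}
zM(z)=\frac{U_+(z)}{b(z)}-\frac{U_-(z)}{b(-z)},\qquad U_\pm(0)=1,\qquad
U_-(z)=\overline{U_+(-\bar z)} .
\end{equation}
The following estimate is proved in the Appendix.

\begin{prop}\label{saddle}
We have $\sup_\Omega|U_\pm-1|=o(1)$. There are real numbers $A_N\to1$ such
that $U_\pm(z)=A_N+O_N(|z|^{-1/2})$ as $z\to\infty$ in $S$.
\end{prop}

\section{Proofs of the results}

\begin{proof}[Proof of Theorem \ref{main}]
Put $g=M/(A_ND)$. We construct a small measure $\mu$ on $\cL$ for which $g$
solves the integral equation of Theorem \ref{dress}.

\emph{Step 1: two auxiliary functions.} On $\Omega$ define
\[
G(z)=\frac{J(-z)U_-(z)-J(z)U_+(z)}{2A_Nz},\qquad
H(z)=\frac{K(z)U_+(z)-K(-z)U_-(z)}{2A_Nz}.
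\]
Both numerators vanish at $0$, so $G$ and $H$ are holomorphic. By
\eqref{wron},
\[
U_\pm(z)=A_N\big(H(z)J(\mp z)+G(z)K(\mp z)\big).
\]
Inserting this into \eqref{Msplit} and using \eqref{Dm}, we obtain
\begin{equation}\label{key}
g=H-Gm .
\end{equation}
We now use \eqref{JK} and Proposition \ref{saddle}, together with the maximum
principle in the unit disc. They give
\begin{gather}
\sup_S(1+|z|)|G(z)|=o(1),\qquad\sup_S|H-1|=o(1),\label{GH1}\\
G(z)=O_N(|z|^{-3/2}),\qquad H(z)=1+O_N(|z|^{-1/2})\qquad(z\to\infty
\text{ in }S).\label{GH2}
\end{gather}
Restrict $G$ and $H$ to $S$, and extend them to $-S$ as even functions. Since
$g$ and $m$ are even, \eqref{key} holds on both rays of $\cL$. There
$g=1+o(1)$ uniformly, and $g=1+O_N(|z|^{-1/2})$. Also
$G(\bar z)=\overline{G(z)}$, by the last identity in \eqref{Msplit}.

The function $g$ is holomorphic in the sector $|\arg z|\le3\pi/8$, including
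at its vertex. Both $M$ and $D$ have order at most $\gamma<5/4$. By the minimum
modulus theorem, $|g|\le\exp(|z|^{5/4})$ on a sequence of arcs tending to
infinity. The sector has opening $3\pi/4$, and $5/4<4/3$. So the
Phragm\'en--Lindel\"of principle, applied to $(1+z)^{1/2}(g-1)$, shows that
$g=1+O_N(|z|^{-1/2})$ throughout the sector.

\emph{Step 2: the measure.} Orient $\cL$ from top to bottom, and let
$|\arg z|<3\pi/8$. We apply Cauchy's formula in the variable $\xi^2$, to $g-1$
in this sector and to $H-1$ and $G$ in the complementary one. This gives
\[
\frac1{\pi i}\int_\cL\frac{g(\xi)-1}{\xi^2-z^2}\,\xi\,d\xi=g(z)-1,\qquad
\int_\cL\frac{H(\xi)-1}{\xi^2-z^2}\,\xi\,d\xi
=\int_\cL\frac{G(\xi)}{\xi^2-z^2}\,\xi\,d\xi=0 .
\]
Let $\mathsf k(z,\xi)=(m(z)-m(\xi))/(z^2-\xi^2)$. With \eqref{key} we conclude
that
\begin{equation}\label{geq}
g(z)=1-\int_\cL\mathsf k(z,\xi)g(\xi)\,d\mu(\xi),\qquad
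d\mu(\xi)=\frac{G(\xi)\,\xi\,d\xi}{\pi i\,g(\xi)} .
\end{equation}
By continuity, \eqref{geq} also holds for $z\in\cL\setminus\{0\}$.

The measure $\mu$ has the symmetry required in Theorem \ref{dress}. By
\eqref{GH1}, there is $k_0$ such that all the preceding statements hold and
$|d\mu|\le\varepsilon_0\tau^{-2}|d\xi|$ whenever $N=2k\ge2k_0$. Fix such an
$N$. By \eqref{GH2}, we also have $|d\mu|\le C_N|\xi|^{-1/2}|d\xi|$.

\emph{Step 3: passage to the limit.} For $R>1$, let $\mu_R$ be the restriction
of $\mu$ to $\cL_R=\{\xi\in\cL:1/R\le|\xi|\le R\}$. For large $n$, Lemma
\ref{limit} shows that $m_n$ and $\mu_R$ satisfy \eqref{small}. Let $T_{n,R}$
and $g_{n,R}$ be the operator and the solution given by Theorem \ref{dress}.
Then $D_ng_{n,R}$ is a constant multiple of an element of $\cC$ on
$(0,\infty)$. By \eqref{geq},
\begin{equation}\label{diff}
g_{n,R}-g=-T_{n,R}(g_{n,R}-g)
+\Big(\int\mathsf k\,g\,d\mu-\int\mathsf k_n\,g\,d\mu_R\Big).
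\end{equation}

As $n\to\infty$, we have $\mathsf k_n\to\mathsf k$ locally uniformly for
$\re z,\re\xi>0$. So \eqref{kbound} with $s=0$ holds for $\mathsf k$ on $\cL$.
Since $T_{n,R}$ has norm at most $1/2$, and
$|z|^{1/4}/(|z|+|\xi|)\le|\xi|^{-3/4}$, we get
\[
\limsup_{n\to\infty}\|g_{n,R}-g\|\le
C\int_{\cL\setminus\cL_R}\tau(\xi)|\xi|^{-3/4}\,|d\mu|=:\eta_R .
\]
The integrand is $O(|\xi|^{-1/4})$ at $0$ and $O_N(|\xi|^{-5/4})$ at infinity.
Hence $\eta_R\to0$ as $R\to\infty$.

Now let $z$ range over a compact subset of $(0,\infty)$. For large $n$ and
$\xi\in\cL_R$, Lemma \ref{energy} bounds $|\mathsf k_n(z,\xi)|$ by a constant
times $\tau(\xi)/(1+|\xi|)$. The constant does not depend on $R$, and the same
bound holds for $\mathsf k$ on $\cL$. Inserting this into \eqref{diff} gives
\[
\lim_{R\to\infty}\limsup_{n\to\infty}|g_{n,R}(z)-g(z)|=0,
\]
uniformly on the compact set. Along a diagonal sequence, therefore,
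$D_ng_{n,R}\to Dg=M/A_N$ on $(0,\infty)$. Lemma \ref{norm} gives
$M/M(0)\in\cC$, which is the assertion. Convergence of moment generating
functions on $\R$ implies weak convergence of the laws.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
For even $p$ this is Theorem \ref{main}. For other $p$, the moment generating
function of $\nu_p$ has zeros off the imaginary axis \cite{Po}. This is
impossible for a weak limit of laws of Ising type \cite{NW1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lattice}]
By scaling we may take $\lambda=1$. Let $X_i$ be as in Theorem \ref{main}, and
let $F_i(z)=\E e^{zX_i}$. The Lee--Yang theorem gives
$F_i(z)=\prod_j(1+z^2/t_{ij}^2)$ with real $t_{ij}$. So $z^{-2}\log F_i(z)$
decreases on $(0,\infty)$. Also $z^{-2}\log M(z)\to0$ as $z\to\infty$. Thus for
each $\epsilon>0$ there is $z_0$ such that $\log F_i(z)\le\epsilon z^2$ for all
$z\ge z_0$ and all large $i$. By Chernoff's bound,
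$\sup_i\E e^{tX_i^2}<\infty$ for every $t>0$.

Place independent copies $X_{i,x}$ at the sites of $\Lambda$, and weight them
by $\exp(\sum J_{xy}X_{i,x}X_{i,y}+a\sum X_{i,x}^2)$. The result is a finite
Ising ferromagnet. By uniform integrability, its block spins converge to
\eqref{model} in law and with all moments.

In a finite Ising ferromagnet, $(-1)^{m-1}$ times the joint cumulant of $2m$
spins is nonnegative \cite{Sh} and nondecreasing in each coupling \cite{CJN}.
Repeated spins are covered by duplicating a spin and letting the coupling
between the copies tend to infinity. Both properties pass to block spins by
multilinearity, and then to the limit.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{saddle}]
By \eqref{Msplit} it suffices to treat $U_+$. This function is the average over
$\omega\in\{\omega_1,\omega_2\}$ of $b(z)I(z)+b(z)b(-\omega z)$, where
\[
I(z)=\Phi(z)-\Phi(\omega z)=z\int_{\infty\omega}^{+\infty}e^{-x^N+zx}\,dx .
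\]
For $z\in S$ we have $\re((\omega-1)z)\le-c|z|$. We distinguish three ranges
of $\zeta$.

\emph{Range 1: $|\zeta|\le1/4$.} We have
\[
e^{-z}\Phi(z)=\int_0^\infty\exp\big(-y+\zeta N(y^{1/N}-1)\big)\,dy,\qquad
\log y\le N(y^{1/N}-1)\le y-1 .
\]
Dominated convergence gives $e^{-z}\Phi(z)=\Gamma(1+\zeta)+o(1)$, uniformly in
$|\zeta|\le1/4$. With \eqref{bsmall} we obtain $b(z)\Phi(z)=1+o(1)$ and
\[
b(z)\big(\Phi(\omega z)-b(-\omega z)\big)
=e^{(\omega-1)z}\big(O(|z|/N)+o(1)\big).
\]
The last expression is $o(1)$ uniformly on this part of $\Omega$.

In the other two ranges $z\in S$ and $|\zeta|\ge1/4$. There Lemma
\ref{blemma} gives $b(z)b(-\omega z)=O(e^{-c|z|})$, so only $bI$ matters. For a
point $x_0$ with $\arg x_0=O(1/N)$, we use a contour made of three parts:
\begin{enumerate}
\item[(a)] the ray from $\infty\omega$ to $|x_0|\omega$, followed by the short
circular arc to $ix_0$;
\item[(b)] the segment from $ix_0$ to $x_0$, on which $x=x_0(1+w/N)$ with
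$w=t(-1+i)$ and $0\le t\le N$;
\item[(c)] a path $x=x_0e^{w/N}$ from $x_0$ to infinity.
\end{enumerate}
On (a) we have $\re(-x^N+zx)\le|x_0|^N-0.9|z||x|$. On (b) we have
$|x|\le|x_0|$.

\emph{Range 2: $1/4\le|\zeta|\le R$, with $R$ fixed.} Take $x_0=1$, and take
$w\ge0$ in (c). Since $\re z\ge-0.39|z|$, part (a) contributes $o(1)$ to
$e^{-z}I(z)$. On (b) we have $\re(\zeta w)\le-c|w|$. On (c) the factor
$\exp(-e^w)$ dominates. By dominated convergence,
\[
e^{-z}I(z)=\zeta\int_{\infty e^{3\pi i/4}}^{+\infty}\exp(-e^w+\zeta w)\,dw+o(1)
=\Gamma(1+\zeta)+o(1),
\]
uniformly in this range. The integral equals $\Gamma(\zeta)$ by analytic
continuation from $\zeta>0$. Hence $bI=1+o(1)$ by \eqref{bsmall}.

\emph{Range 3: $|\zeta|\ge1$.} Take the saddle point $x_0=\zeta^\delta$, and
put $\lambda=\zeta^\gamma$. Then $\vartheta=\arg\lambda$ lies in
$[\pi/3,2\pi/3]$, and
\[
-x^N+zx=(N-1)\lambda-\lambda h,\qquad h=(x/x_0)^N-1-N(x/x_0-1).
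\]
In (c), let $w=t(1-i)$ for $0\le t\le\pi/2$, and $w=t-i\pi/2$ for
$t\ge\pi/2$. This path ends in the valley of $e^{-x^N}$ that contains the
positive axis. Part (a) is smaller than the main term below by a factor
$O(e^{-cN|\lambda|})$.

On (b) and (c), we have $h=w^2/(2\gamma)+O(w^3)$ near $0$. Moreover $h/w^2$
converges locally uniformly to $h_\infty/w^2$, where $h_\infty=e^w-1-w$. We
claim that
\begin{equation}\label{cone}
|\re h_\infty|<-\im h_\infty\qquad\text{on (b) and (c), for }w\ne0 .
\end{equation}

On (b), the two numbers $-\im h_\infty\pm\re h_\infty$ are
\[
2t-1+e^{-t}(\cos t-\sin t)\qquad\text{and}\qquad1-e^{-t}(\cos t+\sin t).
\]
Both vanish at $0$. The first increases. The second increases on $[0,\pi]$ and
is clearly positive for $t\ge1$.

On the first piece of (c), the two numbers are
\[
e^t(\sin t+\cos t)-1-2t\qquad\text{and}\qquad e^t(\sin t-\cos t)+1 .
\]
Both vanish at $0$, and the second increases. The first increases and then
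decreases, ending at the value $e^{\pi/2}-1-\pi>0$. On the second piece of
(c), the claim reads $1+t<e^t-\pi/2$, which holds for $t\ge\pi/2$. This proves
\eqref{cone}.

By \eqref{cone}, $|\arg(e^{i\vartheta}h_\infty)|\le5\pi/12$. Hence, for large
$N$, we have $\re(e^{i\vartheta}h)\ge c|w|^2$ on any fixed bounded part of (b)
and (c). For large $|w|$ on (b) we have $|h+w|\le2$, so
$\re(e^{i\vartheta}h)\ge c|w|$. For large $t$ on (c) we have
$h=-ie^t+O(e^{t/2})$, so $\re(e^{i\vartheta}h)\ge ce^t$. All these bounds are
uniform in $N$ and $\vartheta$. Laplace's method at $w=0$ therefore gives
\begin{align*}
I(z)&=\frac{zx_0}N\,e^{(N-1)\lambda}\sqrt{\frac{2\pi\gamma}\lambda}\,
\big(1+O(|\lambda|^{-1/2})\big)\\
&=\sqrt{2\pi\gamma}\,\zeta^{\gamma/2}e^{(N-1)\zeta^\gamma}
\big(1+O(|\zeta|^{-1/2})\big).
\end{align*}
With \eqref{blarge} this yields
\[
U_+(z)=A_N+O(|\zeta|^{-1/2}),\qquad A_N=\sqrt{2\pi\gamma}/B_N\to1 .
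\]
This is the second assertion. The first follows by combining the three ranges,
choosing $R$ large and then letting $N\to\infty$.
\end{proof}

\end{document}
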